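\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{fact}[lm]{Fact}
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prob}{Problem}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\po}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}[1]{\llbracket #1\rrbracket}
\newcommand{\poleqv}{\textup{\textsc{PolEqv}}}
\newcommand{\polsat}{\textup{\textsc{PolSat}}}
\newcommand{\ceqv}{\textup{\textsc{CEqv}}}
\newcommand{\teqv}{\textup{\textsc{TermEqv}}}
\newcommand{\tceqv}{\textup{\textsc{TermCEqv}}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\sr}{\mathsf{sr}}
\newcommand{\typ}{\mathrm{typ}}
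\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\clm}[2]{\begin{itemize}\item[(#1)] #2\end{itemize}}

\begin{document}

\title[Checking identities in finite algebraic structures]
{Checking identities in finite algebraic structures\\ without constants and with weaker hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Idziak, Kawa\l ek and Krzaczkowski described the finite groups, and the finite algebras from congruence modular varieties, in which equivalence of polynomials (respectively, circuits) can be tested in probabilistic polynomial time. They assume the randomized Exponential Time Hypothesis and the Constant Degree Hypothesis, and their lower bounds need constants in the input. We show that the same borderline governs identities without constants, and we replace the first hypothesis by the weaker one that \textsc{Clique} has no randomized fixed-parameter algorithm. We extend the first description from groups to loops and quasigroups, and the second one to all varieties omitting types $\mathbf 1$ and $\mathbf 5$. For groups whose quotient by the Fitting subgroup is nilpotent of class at most two, we remove the Constant Degree Hypothesis.
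\end{abstract}

\maketitle

\section{Introduction}

Algebra and complexity theory meet in a simple question: do two given expressions define the same function on a fixed finite algebra $\m A$? The question is always in $\coNP$, and the border between its easy and hard cases tends to follow classical structural properties of $\m A$. In its original form, denoted here by $\teqv(\m A)$, the expressions are terms, so we ask whether an identity holds in $\m A$. If elements of $A$ may be used as constants, we get $\poleqv(\m A)$. Giving the expressions by circuits instead of strings leads to $\tceqv(\m A)$ and $\ceqv(\m A)$, respectively.

For groups, $\teqv$ is solvable in polynomial time in the nilpotent case \cite{BL} and is $\coNP$-complete in the nonsolvable case \cite{HLMS}. The solvable groups in between were understood much later, and only in the presence of constants. Wei\ss{} \cite{We} and Idziak, Kawa\l ek, Krzaczkowski and Wei\ss{} \cite{IKKWa} proved that, under the Exponential Time Hypothesis (ETH), $\poleqv(\m G)$ needs superpolynomial time if the Fitting length of $\m G$ is at least $3$. The complexity of the version without constants was left as a question in \cite{We}.

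The remaining groups are \emph{metanilpotent}, i.e.\ extensions of a nilpotent group by a nilpotent one. Algorithms for them rest on the Constant Degree Hypothesis (CDH) of Barrington, Straubing and Th\'erien \cite{BST}. It says that for every $d$, every prime $p$ and every $m$ coprime to $p$, circuits of type $\AND_d\circ\MOD_m\circ\MOD_p$ (the layers are listed from the inputs) need $2^{\Omega(n)}$ gates to compute $\AND_n$. The hypothesis is open; see \cite{KW} for the known cases. Assuming CDH and the randomized version rETH of ETH, Idziak, Kawa\l ek and Krzaczkowski \cite[Theorems 1.1 and 1.3]{IKK25} obtained two characterizations of probabilistic polynomial time.
\begin{itemize}
\item For a finite group, $\poleqv(\m G)$ is tractable iff $\m G$ is metanilpotent.
\item For a finite algebra from a congruence modular variety, $\ceqv(\m A)$ is tractable iff $\m A$ is nilpotent and its supernilpotent rank $\sr(\m A)$ is at most $2$.
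\end{itemize}
In both cases the algorithms use only CDH and never reject an equivalent pair, so they place the problems in $\coRP$.

We strengthen both characterizations. Our lower bounds hold without constants, and they need only the \emph{Clique Hypothesis}: no bounded-error randomized algorithm decides in time $f(\kappa)n^{O(1)}$ whether a graph on $n$ vertices has a clique of size $\kappa$. This is the randomized form of $\mathsf{FPT}\ne\mathsf{W}[1]$. It follows from rETH by the reduction in \cite[Chapter 14]{Cy}, and the converse is not known. Below, $F(\m G)$ is the Fitting subgroup and $\ell$ is the size of the input.

\begin{thm}\label{thm:groups}
Let $\m G$ be a finite group.
\begin{enumerate}
\item If $\m G$ is not metanilpotent, then $\teqv(\m G)\notin\BPP$, or the Clique Hypothesis fails.
\item If $\m G$ is solvable of Fitting length $h\geq3$, then under (r)ETH no (randomized) algorithm solves $\teqv(\m G)$ in time $2^{o(\log^{h-1}\ell)}$.
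\item If $\m G/F(\m G)$ is nilpotent of class at most $2$, then $\poleqv(\m G)\in\coRP$, with no complexity assumption.
\end{enumerate}
\end{thm}

Together with the algorithm of \cite{IKK25}, item (1) classifies identity checking for all finite groups, conditionally answering the question from \cite{We}. Item (2) is the bound of \cite{IKKWa}, now without constants. As far as we know, the earlier unconditional algorithms \cite{FH,IKKWb} cover only groups with $\m G/F(\m G)$ abelian. Item (3) applies, for instance, to the Frobenius group $\Z_3^2\rtimes Q_8$. It is a consequence of the following result on the problem $\polsat$ of deciding whether an equation has a solution.

\begin{thm}\label{thm:sat}
If a finite group $\m G$ has a normal $p$-subgroup whose quotient is nilpotent of class at most $2$, then $\polsat(\m G)\in\RP$.
\end{thm}

Next we drop associativity. Call a finite algebra \emph{Latin} if each basic operation is a permutation in each of its arguments, and at least one operation has two or more arguments. Groups, loops and quasigroups are Latin, with or without divisions in the signature. In Section~\ref{sec:prelim} we attach to a Latin algebra $\m A$ a group $\Delta(\m A)$ of permutations of $A^2$. For a group $\m G$ it is metanilpotent exactly when $\m G$ is.

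\begin{thm}\label{thm:latin}
Let $\m A$ be a Latin algebra. If $\Delta(\m A)$ is not metanilpotent, then $\teqv(\m A)\notin\BPP$, or the Clique Hypothesis fails. If $\Delta(\m A)$ is metanilpotent, then CDH implies $\poleqv(\m A)\in\coRP$.
\end{thm}

Finally we turn to circuits. The next theorem applies to all finite algebras from varieties omitting the types $\mathbf 1$ and $\mathbf 5$ of Tame Congruence Theory, in particular from congruence modular ones.

\begin{thm}\label{thm:circ}
Let $\m A$ be a finite algebra that generates a variety omitting type $\mathbf 1$, and let $\mathbf 5\notin\typ\{\m A\}$.
\begin{enumerate}
\item If $\m A$ is not nilpotent, then $\tceqv(\m A)$ is $\coNP$-complete.
\item If $\m A$ is nilpotent and $\sr(\m A)=h\geq3$, then $\tceqv(\m A)\notin\BPP$, or the Clique Hypothesis fails. The bound of Theorem~\ref{thm:groups}(2) holds for it as well.
\end{enumerate}
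Thus, under the Clique Hypothesis and CDH, the conditions $\tceqv(\m A)\in\BPP$ and $\ceqv(\m A)\in\coRP$ are both equivalent to $\m A$ being nilpotent with $\sr(\m A)\leq2$.
\end{thm}

With constants and in the congruence modular setting, the closest earlier lower bounds are those of \cite{IKK22} and of Kompatscher \cite{Ko}. We do not use them. Instead we reduce from identity checking in groups and semigroups of \emph{twin} polynomials, objects known from the work of Kearnes \cite{Ke}. Our tower of conjunctions follows the plan of \cite{We,IKKWa}, and definable subgroups are used as in \cite{GR}. The new step in the group case is a group ring element that vanishes unless given variables behave as the constants. The algorithm for Latin algebras adapts the layer by layer evaluation of \cite{IKK25} to noncentral layers. Theorem~\ref{thm:sat} combines quadratic Gauss sums \cite{CCLL} with the isolation method of Valiant and Vazirani \cite{VV} and a convolution step.

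\section{Algebraic preliminaries}\label{sec:prelim}

All algebras are finite and have finite signature. We write $\ind{P}\in\{0,1\}$ for the truth value of $P$. The words ``bounded'' and ``polynomial'', and the $O$-notation, refer to a fixed algebra.

\subsection*{Algebras}
We use three facts from \cite{HM}. If $\mathbf 3$ or $\mathbf 4$ belongs to $\typ\{\m A\}$, then some quotient of $\m A$ has a two-element subset on which two polynomials act as lattice operations (Chapter 4). If $\m A$ generates a variety omitting type $\mathbf 1$ and $\typ\{\m A\}\subseteq\{\mathbf 2\}$, then $\m A$ has a Malcev term $\po d$, i.e.\ $\po d(x,y,y)=\po d(y,y,x)=x$ (Theorems 7.11 and 7.12). Congruence modular varieties omit types $\mathbf 1$ and $\mathbf 5$ (Theorem 8.5).

Let $\m A$ have a Malcev term; our reference is \cite{FM}. The congruence generated by $(a,b)$ consists of the pairs $(\po p(a),\po p(b))$ for unary polynomials $\po p$. If $\beta$ is an abelian congruence, then $a/\beta$ is an abelian group under $x+y=\po d(x,a,y)$, and the unary polynomials fixing $a$ restrict to a ring of its endomorphisms. We call $\beta$ \emph{central over} $\alpha\leq\beta$ if
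\[
\po p(a,c)\equiv_\alpha\po p(b,c)\quad\Longrightarrow\quad\po p(a,c')\equiv_\alpha\po p(b,c')
\]
for all polynomials $\po p$, all tuples $a\equiv_\beta b$ and all tuples $c,c'$. The algebra is \emph{nilpotent} if some chain of congruences from $0$ to $1$ has each member central over the previous one.

In a nilpotent algebra, an interval $\alpha\leq\beta$ is a \emph{prime uniform product interval} (PUPI) if $\beta$ is a join of congruences $\beta_p\geq\alpha$, indexed by distinct primes, such that the number of $\alpha$-classes in each $\beta_p$-class is a power of $p$. Congruences of $\m A$ permute and have classes of equal size, so the $\beta_p$ are independent over $\alpha$, and this is the notion used in \cite{IKK25}. The rank $\sr(\m A)$ is the least number of consecutive PUPIs leading from $0$ to $1$.

\subsection*{Groups}
The lower Fitting series of $\m G$ starts with $N_0=G$, and $N_{i+1}$ is the last term of the lower central series of $N_i$. The Fitting length is the least $h$ with $N_h=1$. The subgroup $F(\m G)$ is the intersection of the centralizers of the chief factors, and $F_{p'}$ denotes its Hall $p'$-subgroup. A nontrivial solvable group embeds into the product of the quotients $\m G/F_{p'}$ for $p$ dividing $|F(\m G)|$. A \emph{normal $q$-complement} is a normal subgroup of order coprime to $q$ and of $q$-power index. It consists of all elements of order coprime to $q$. A group is an extension of a $p$-group by a nilpotent group iff it has a normal $q$-complement for every prime $q\ne p$. Inverses in words can be replaced by positive powers, so group identities may be treated as semigroup identities.

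\subsection*{Twins}
Let $\po t$ be an $r$-tuple of terms in variables $x_1,\dots,x_r$ and parameters $y$. Each evaluation $b$ of the parameters gives a map $\po t_b:A^r\to A^r$, called a \emph{value} of $\po t$. Two values of the same $\po t$ are \emph{twins}. Constants can always be turned into parameters. We compose such tuples using disjoint sets of parameters. We write $\Tw(\m A)$ for the set of all twins of the identity map of $A^2$.

\subsection*{Latin algebras}
A \emph{translation} of a Latin algebra $\m A$ is a map $\tau_b(x)=f(b_1,\dots,x,\dots,b_k)$ with $f$ basic. The symbol $f$ and the position of $x$ form its \emph{shape}. Translations generate a permutation group $T$. A \emph{move} is a permutation of $A^2$ of one of the forms
\[
(x,z)\mapsto(\tau_b(x),z),\qquad
(x,z)\mapsto\bigl(x,\,f(\po p_1(x),\dots,z,\dots,\po p_k(x))\bigr),
\]
where the $\po p_i$ are unary polynomials. Moves generate a group $\Gamma$. A \emph{pattern} is a composition of moves in which all constants have been replaced by parameters. We define $\Delta=\Delta(\m A)$ as the set of values of those patterns that have the identity among their values. The subset $D$ of $T$ is defined in the same way from compositions of translations.

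These sets are closed under composition and conjugation, so $\Delta\trianglelefteq\Gamma$ and $D\trianglelefteq T$. The following properties will be used freely.
\begin{itemize}
\item If $\gamma,\gamma'$ are values of one pattern, then $\gamma^{-1}\gamma'=\gamma^{|\Gamma|-1}\gamma'$ lies in $\Delta$. Likewise $\tau_b^{-1}\tau_{b'}\in D$ for translations of the same shape. It follows that $D$ is transitive, and that the groups $D$ and $\Delta$ of a quotient of $\m A$ are the images of those of $\m A$.
\item The first coordinate of each element of $\Delta$ is given by an element of $D$. For $g\in D$, both $(x,z)\mapsto(gx,z)$ and $(x,z)\mapsto(x,gz)$ lie in $\Delta$.
\item Congruences are exactly the $T$-invariant equivalence relations. So all classes of a congruence have the same size, and the orbits of a normal subgroup of $T$ form a congruence.
\end{itemize}

\section{Term equivalence}

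Here we derive Theorems~\ref{thm:groups} and \ref{thm:latin} from Theorem~\ref{thm:sat} and two lemmas proved later. For $h\geq3$, call a problem \emph{$h$-hard} if, given at most $k^{h-2}$ Boolean constraints, each presented as a truth table in at most $r$ variables, we can compute in time $2^{O(k+r)}$ an instance whose answer is ``yes'' iff the constraints have no common solution. This property is preserved by polynomial time many-one reductions. Every $\coNP$-hard problem has it, and so does every $(h+1)$-hard problem.

\begin{fact}\label{fact:hard}
An $h$-hard problem is not in $\BPP$, or the Clique Hypothesis fails. Under (r)ETH it has no (randomized) algorithm running in time $2^{o(\log^{h-1}\ell)}$.
\end{fact}
\begin{proof}
Encode $\kappa$ vertices by $\lceil\log n\rceil$ bits each, and for every pair write a constraint saying that the two vertices are adjacent. With $k=\kappa^2$ and $r=2\lceil\log n\rceil$ we obtain an instance in time $2^{O(\kappa^2)}n^{O(1)}$.

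For the second claim take a 3-CNF formula with $m$ clauses. Put $k=\lceil m^{1/(h-1)}\rceil$ and split the clauses into $k^{h-2}$ blocks of at most $k$ clauses. Each block is a constraint on at most $3k$ variables, so the instance has size $2^{O(k)}$. The algorithm in question would decide satisfiability in time $2^{o(m)}$, which (r)ETH excludes by the Sparsification Lemma \cite[Chapter 14]{Cy}.
\end{proof}

\begin{lm}\label{lm:group-hard}
If a finite group $\m G$ is not solvable, or has Fitting length at least $h\geq3$, then $\teqv(\m G)$ is $h$-hard.
\end{lm}

\begin{lm}\label{lm:latin-easy}
If $\m A$ is Latin and $\Delta(\m A)$ is metanilpotent, then CDH implies $\poleqv(\m A)\in\coRP$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Items (1) and (2) follow from Lemma~\ref{lm:group-hard} and Fact~\ref{fact:hard}. For (3) we argue as in \cite{IKK25}. A polynomial $w$ is not identically $1$ iff some equation $w=g$ with $g\ne1$ is solvable in some $\m G/F_{p'}$. Each of these groups is an extension of a $p$-group by $\m G/F(\m G)$, so Theorem~\ref{thm:sat} applies.
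\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latin}]
By the two lemmas it suffices to reduce $\teqv(\Delta)$ to $\teqv(\m A)$. For each element of $\Delta$ choose a pattern that has both this element and the identity as values. The composition $\po t$ of all these patterns has exactly $\Delta$ as its set of values.

Given an identity $u=v$ between positive words of length at most $\ell$, assign a tuple of parameters to each variable, and replace each letter by a copy of $\po t$ with these parameters. Each side becomes a pair of terms. A move uses the coordinate it changes only once. So the first term has length $O(\ell)$, and the second one, which receives boundedly many copies of the current first term per move, has length $O(\ell^2)$.

We output the equation between the two second terms. It holds in $\m A$ if $u=v$ holds in $\Delta$. Conversely, suppose it holds. Substituting the maps $(x,z)\mapsto(x,gz)$ shows that $u=v$ holds in $D$. Hence the first terms agree too, and $u=v$ holds in $\Delta$.
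\end{proof}

The next fact shows that Theorem~\ref{thm:latin} contains the characterization for groups.

\begin{fact}
For a finite group $\m G=(G;\cdot)$, the group $\Delta(\m G)$ is metanilpotent iff $\m G$ is.
\end{fact}
\begin{proof}
Left multiplications embed $\m G$ into $D$, and so into $\Delta$. For the converse, let $\Omega(\m G)$ be the group of quadruples $(a,b,\po u,\po v)$, where $a,b\in G$ and $\po u,\po v$ are unary polynomial functions, multiplied by the rule for composing the maps $(x,z)\mapsto(axb,\po u(x)z\po v(x))$. Then $\Gamma$ is a quotient of a subgroup of $\Omega(\m G)$. For $N\trianglelefteq G$, every prime dividing the order of the kernel of $\Omega(\m G)\to\Omega(\m G/N)$ divides $|N|$. So if a group has a normal $q$-complement, then so has its $\Omega$. For metanilpotent $\m G$ this makes each $\Omega(\m G/F_{p'})$ metanilpotent, and $\Omega(\m G)$ embeds into their product.
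\end{proof}

\section{Circuit equivalence}

With circuits, maps on $A^r$ can be composed at no extra cost.

\begin{fact}\label{fact:transfer}
Suppose that the values of an $r$-tuple of terms $\po t$ form a semigroup $S$ that is invariant under conjugation by the cyclic shift of coordinates. Then $\teqv(S)$ reduces to $\tceqv(\m A)$ in polynomial time.
\end{fact}
\begin{proof}
Assign a tuple of parameters to each variable of a semigroup identity, replace the letters by copies of $\po t$, and compare the first outputs of the two resulting circuits. If the identity holds in $S$, they agree. If it fails in some coordinate, conjugation by a power of the shift moves the failure to the first one.
\end{proof}

A \emph{switch} in an algebra consists of a subset $V$ with $|V|\geq2$, a polynomial $\po s(x,x',y)$ and tuples $c,c'$ such that $\po s(x,x',c)=x$ and $\po s(x,x',c')=x'$ for all $x,x'\in V$. The following two lemmas are proved in Section~\ref{sec:hard}.

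\begin{lm}\label{lm:switch}
If some quotient of a finite algebra $\m A$ has a switch, then $\tceqv(\m A)$ is $\coNP$-complete. This is the case if $\mathbf 3$ or $\mathbf 4$ belongs to $\typ\{\m A\}$, and also if $\m A$ has a Malcev term and is not nilpotent.
\end{lm}

\begin{lm}\label{lm:rank}
Let $\m A$ be nilpotent with a Malcev term. Then $\Tw(\m A)$ is a group that satisfies the assumptions of Fact~\ref{fact:transfer}. If it is solvable, its Fitting length is at least $\sr(\m A)$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
If $\m A$ has type $\mathbf 3$ or $\mathbf 4$, it is not nilpotent and Lemma~\ref{lm:switch} applies. Otherwise $\typ\{\m A\}\subseteq\{\mathbf 2\}$, so $\m A$ has a Malcev term, and the same lemma completes (1). Item (2) follows from Lemmas~\ref{lm:rank} and \ref{lm:group-hard} with Facts~\ref{fact:transfer} and \ref{fact:hard}. In the remaining case $\m A$ is nilpotent, has $\sr(\m A)\leq2$ and generates a congruence modular variety. Then CDH gives $\ceqv(\m A)\in\coRP$ by \cite[Theorem 1.3]{IKK25}.
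\end{proof}

\section{Useful algebraic facts}

An \emph{expression} over a group is a formal sum $E=\sum_j\pm w_j$ of words, possibly with constants. Its size is its length as a string, and products of expressions are always multiplied out. Once the variables are evaluated, $E$ acts on every module of the group. For a word $u$ we put $u^E=\prod_j(w_juw_j^{-1})^{\pm1}$. In an abelian normal section containing $u$, this is the result of applying $E$ to $u$.

Recall that a finite ring with a faithful simple module is simple.

\begin{lm}\label{lm:interpol}
Let a finite group $H$ act faithfully and irreducibly on a finite abelian group $V$. For each $X\subseteq H$ there is an expression $\chi_X(x)$ with constants that acts on $V$ as the identity when $x\in X$ and as zero otherwise.
\end{lm}
\begin{proof}
The ring generated by $H$ in $\mathrm{End}(V)$ is simple. So for $g\ne g'$ we can write $1=\sum_j\pm a_j(g-g')b_j$ with $a_j,b_j\in H$. The expression $\sum_j\pm a_j(x-g')b_j$ is $1$ at $g$ and $0$ at $g'$. Multiply these expressions over all $g'\ne g$, and add the products over $g\in X$.
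\end{proof}

The next lemma is well known, cf.\ \cite{BST}.

\begin{lm}\label{lm:product}
Let $K$ be a finite $q$-group and $g\in K$. Then $\ind{g_1\cdots g_l=g}$ is a polynomial over $\F_q$ of bounded degree in the indicators $\ind{g_i=a}$, $a\in K$. This polynomial is computable in time polynomial in $l$.
\end{lm}
\begin{proof}
In $\F_q[K]$ we have $g_i=1+\sum_a\ind{g_i=a}(a-1)$. The augmentation ideal is nilpotent, so only terms of bounded degree survive in the product. Take the coefficient of $g$.
\end{proof}

\begin{lm}\label{lm:twin-perm}
In a nilpotent algebra with a Malcev term, every twin of the identity map of $A^r$ is a permutation.
\end{lm}
\begin{proof}
Let $\po t_c$ be the identity and $\po t_b(a)=\po t_b(a')$. If $a\equiv_\beta a'$ and $\beta$ is central over $\alpha$, then $a=\po t_c(a)\equiv_\alpha\po t_c(a')=a'$. Descending a central chain gives $a=a'$.
\end{proof}

Let $\Pi$ be the group of all permutations of $A^2$ whose two coordinates are binary polynomials.

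\begin{lm}\label{lm:orbits}
Let $\m A$ be nilpotent with a Malcev term and $N\trianglelefteq\Pi$. There is a congruence $\theta_N$ such that the orbits of $N$ are the products of two $\theta_N$-classes.
\end{lm}
\begin{proof}
The orbit relation $\sim$ is preserved by $\Pi$. The group $\Pi$ contains the swap of coordinates. By Lemma~\ref{lm:twin-perm} each map $z\mapsto\po d(z,c,c')$ is a permutation, so $\Pi$ also contains $(x,z)\mapsto(x,\po d(z,\po u(x),\po v(x)))$ for all unary polynomials $\po u,\po v$.

Put $a\mathrel\theta b$ if $(a,c)\sim(b,c)$ for some $c$. Applying $(x,z)\mapsto(x,\po d(z,c,c'))$, we see that this then holds for every $c$. Hence $\theta$ is an equivalence relation and, by symmetry, any product of two $\theta$-classes lies in one orbit.

Now let $(a,c)\sim(b,c')$ and let $\po p$ be a unary polynomial. Applying $(x,z)\mapsto(x,\po d(z,c',\po p(a)))$ gives $(a,c'')\sim(b,\po p(a))$ for some $c''$. The map $(x,z)\mapsto(x,\po d(z,\po p(a),\po p(x)))$ fixes $(a,c'')$ and sends $(b,\po p(a))$ to $(b,\po p(b))$. So $(b,\po p(a))\sim(b,\po p(b))$, that is, $\po p(a)\mathrel\theta\po p(b)$. Taking $c=c'$ shows that $\theta$ is a congruence. Taking $\po p(x)=x$ shows that $a\mathrel\theta b$, and by symmetry $c\mathrel\theta c'$.
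\end{proof}

\section{TermEqv -- hardness}\label{sec:hard}

\begin{proof}[Proof of Lemma~\ref{lm:group-hard}]
For nonsolvable groups $\teqv$ is $\coNP$-complete \cite{HLMS}. So assume that $\m G$ is solvable, of Fitting length exactly $h$. We first pass from the group to a module.

\clm{6.1}{There is a finite $\F_p\m G$-module $M$ with the following properties. On some composition factor of $M$, the group induced by $\m G$ has Fitting length at least $h-1$. Every expression $E$ without constants can be turned in polynomial time into a word that is identically $1$ in $\m G$ iff all evaluations of $E$ annihilate $M$.}

Call a subgroup \emph{definable} if it is the set of values of one word without constants. If $U$ and $U'$ are definable, then so are $[U,U']$ and the subgroup generated by the $n$-th powers of elements of $U$. To see this, multiply $|G|$ copies of the corresponding word in disjoint variables. Hence the term $N=N_{h-2}$ of the lower Fitting series is defined by a word $\nu$.

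Let $Z=Z_c(N)$ be the last term of the upper central series of $N$. As $N$ is not nilpotent, $N/Z$ is nontrivial and has trivial center. Take the last term of the derived series of $N$ not contained in $Z$, and pass to suitable powers. We get a definable subgroup $U\leq N$, defined by a word $\mu$, such that $M=UZ/Z$ is a nontrivial elementary abelian $p$-group. The group $\m G$ acts on $M$ by conjugation. A minimal submodule is not centralized by $N_{h-2}$, so the group induced on it has Fitting length at least $h-1$.

The required word is the left-normed commutator $[\mu^E,\nu_1,\dots,\nu_c]$, where $\mu$ and the copies $\nu_i$ of $\nu$ use fresh variables. It is identically $1$ iff all values of $\mu^E$ lie in $Z$, i.e.\ iff $E$ always annihilates $M$. This proves (6.1).

\medskip
Let $W_1,\dots,W_e$ be the composition factors of $M$. Among those on which the induced group has Fitting length at least $h-1$, choose $V$ so that this group $H$ has the largest order.

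Put $H_1=H$ and $V_1=V$. Suppose that $i\leq h-2$ and $H_i$ has Fitting length at least $h-i$. The quotient $H_i/F(H_i)$ embeds into the product of the groups induced on the chief factors of $H_i$. So on some chief factor $V_{i+1}=K_i/L_i$, the induced group $H_{i+1}$ has Fitting length at least $h-i-1$. Each $H_i$ is a quotient of $\m G$ acting faithfully and irreducibly on $V_i$, and $H_{h-1}\ne1$.

Let $x\in G$ encode the bit $0$ if its image in $H_{h-1}$ is trivial, and the bit $1$ otherwise. An expression \emph{represents} a Boolean function $\varphi$ on $V_i$ if it acts on $V_i$ as the identity when the encoded bits satisfy $\varphi$, and as zero otherwise.

\clm{6.2}{A conjunction $\varphi$ of $k^{h-2}$ constraints of arity at most $r$ is represented on $V$ by an expression with constants, computable in time $2^{O(k+r)}$.}

Lemma~\ref{lm:interpol} gives expressions that represent a literal on $V_{h-1}$. Summing their products over the satisfying rows of a truth table, we represent one constraint on $V_{h-1}$ in size $2^{O(r)}$. Now let $E_1,\dots,E_k$, of size at most $s$, represent $\varphi_1,\dots,\varphi_k$ on $V_{i+1}$. Fix $u\in K_i\setminus L_i$. The value of the word $u^{E_j}$ in $H_i$ lies outside $L_i$ iff $\varphi_j$ holds. Therefore
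\[
\prod_{j=1}^k\chi_{H_i\setminus L_i}\bigl(u^{E_j}\bigr)
\]
represents $\varphi_1\wedge\dots\wedge\varphi_k$ on $V_i$, and it has size $2^{O(k)}s$. After $h-2$ such steps we obtain (6.2).

\medskip
It remains to eliminate the constants. Let the tuple $b^\circ$ list all elements of $G$, and let $y$ be a tuple of variables of the same length. Let $\Lambda$ be the group algebra over $\F_p$ of the free group on $y$. Each evaluation $y=b$ in $G$ turns $W_i$ into a $\Lambda$-module $W_{i,b}$. Let $V^\circ$ be the simple $\Lambda$-module obtained from $V$ and $b^\circ$.

\clm{6.3}{If $V^\circ$ is a composition factor of $W_{i,b}$, then $b$ generates the whole group induced by $\m G$ on $W_i$, and $W_{i,b}\cong V^\circ$.}

Indeed, the subgroup of $\mathrm{GL}(W_i)$ generated by $b$ maps onto $H$. So the group induced by $\m G$ on $W_i$ has Fitting length at least $h-1$. By the choice of $V$ its order is at most $|H|$, so $b$ generates it. Then $W_{i,b}$ is simple, and (6.3) follows.

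Nonisomorphic finite simple $\Lambda$-modules have different maximal ideals as annihilators. By the Chinese Remainder Theorem, some $\varepsilon(y)\in\Lambda$ acts as the identity on $V^\circ$ and as zero on all other composition factors of the finitely many $W_{i,b}$. Replacing $\varepsilon$ by a power and using (6.3), we may assume that $\varepsilon$ annihilates every $W_{i,b}\not\cong V^\circ$. Note that $\varepsilon$ depends only on $\m G$.

Let $E(x)$ be given by (6.2), and let $E'(x,y)$ arise from it by replacing each constant with the corresponding variable from $y$. Consider the action of $\varepsilon E'$ on $W_i$ under an evaluation $x=a$, $y=b$. If $W_{i,b}\not\cong V^\circ$, it is zero. Otherwise, by (6.3), the isomorphism $W_{i,b}\cong V^\circ$ carries the group induced on $W_i$ onto $H$, sending $b$ to $b^\circ$. So it carries the action of $\varepsilon E'$ to the action of $E(a')$ on $V$, for some tuple $a'$.

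Thus if $\varphi$ is unsatisfiable, $\varepsilon E'$ always annihilates all the $W_i$, and $(\varepsilon E')^e$ always annihilates $M$. If $\varphi$ is satisfiable, then for $y=b^\circ$ and a suitable $x$ the expression $(\varepsilon E')^e$ acts on $V$ as the identity. This expression has no constants and has size $2^{O(k+r)}$, so (6.1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:switch}]
Let $\po s$ be a switch on $V\subseteq A/\alpha$, with its constants turned into parameters. Nesting four copies of $\po s$ gives a term $\po s'(x_1,\dots,x_5,y)$ that acts on $V$ as any chosen projection, for a suitable $y$. Define a $5$-tuple $\po t$ by $\po t_i=\po s'(x_i,\dots,x_{i+4},y_i)$, with indices modulo $5$ and disjoint tuples $y_i$. Its set of values $\Sigma$ is invariant under conjugation by the cyclic shift, and every permutation of the coordinates of $V^5$ is induced by a member of $\Sigma$.

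Choose $L\geq1$ with $\Sigma^L\Sigma^L=\Sigma^L$. Then $S=\Sigma^L$ is a semigroup as in Fact~\ref{fact:transfer}. The members of $S$ that induce permutations of the coordinates of $V^5$ form a subsemigroup mapping onto the symmetric group $S_5$. A finite semigroup that maps onto a group has a subgroup that maps onto it, so $S$ has a nonsolvable subgroup. For every finite semigroup with a nonsolvable subgroup, $\teqv$ is $\coNP$-complete \cite{AVG}. This proves the first claim.

For types $\mathbf 3$ and $\mathbf 4$ the polynomial $(x\wedge y_1)\vee(x'\wedge y_2)$ is a switch. So let $\m A$ be a Malcev algebra that is not nilpotent and has only type $\mathbf 2$. Some cover $\alpha\prec\beta$ is not central. Passing to $\m A/\alpha$, we may assume that $\beta$ is an abelian atom and that
\[
\po p(a,c)=\po p(b,c),\qquad\po p(a,c')\ne\po p(b,c')
\]
for a polynomial $\po p$ and tuples $a\equiv_\beta b$, $c$, $c'$. Any nontrivial pair of $\beta$ can be sent to any pair of $\beta$ by a unary polynomial. Hence we may take $a,b$ to be single elements and arrange that $\po p(a,c')=a$ and $\po p(b,c')=b$. For the same reason, $V=a/\beta$ is a simple module over the ring $R$ of restrictions of unary polynomials fixing $a$. So $R$ is simple.

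Put $\po q(x,y)=\po d(\po p(x,y),\po p(a,y),a)$. For every $y$ it defines an element of $R$. The element $\psi=\po q(\cdot,c')-\po q(\cdot,c)$ fixes $b$, so it is nonzero, and $\sum_jr_j\psi r_j'=1$ for some $r_j,r'_j\in R$. The polynomial
\[
\po e(x,y)=\sum_jr_j\bigl(\po q(r_j'x,y)-\po q(r_j'x,c)\bigr)
\]
is zero on $V$ for $y=c$ and is the identity on $V$ for $y=c'$. Hence $x+\po e(x'-x,y)$ is a switch.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rank}]
The set $\Tw(\m A)$ is closed under composition and under conjugation by $\Pi$. By Lemma~\ref{lm:twin-perm} it is a normal subgroup of $\Pi$; in particular it is invariant under the swap. For each of its elements choose a pair of terms that has this element and the identity as values. The composition of these pairs has exactly $\Tw(\m A)$ as its set of values. The group is transitive on $A^2$, since it contains the maps $z\mapsto\po d(z,c,c')$ applied in either coordinate.

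Let $\Tw(\m A)=N_0>\dots>N_h=1$ be the lower Fitting series. Let $N_{i,p}/N_{i+1}$ be the Sylow $p$-subgroup of the nilpotent group $N_i/N_{i+1}$. All these subgroups are characteristic, so they are normal in $\Pi$ and Lemma~\ref{lm:orbits} applies. We have $\theta_{N_0}=1$ and $\theta_{N_h}=0$. Since $N_i$ is the product of the $N_{i,p}$, the congruence $\theta_{N_i}$ is the join of the $\theta_{N_{i,p}}$.

If a class $C$ of $\theta_{N_{i,p}}$ consists of $n$ classes of $\theta_{N_{i+1}}$, then the orbit $C\times C$ of $N_{i,p}$ consists of $n^2$ orbits of $N_{i+1}$. So $n$ is a power of $p$. Thus each interval $\theta_{N_{i+1}}\leq\theta_{N_i}$ is a PUPI, and $\sr(\m A)\leq h$.
\end{proof}

\section{PolEqv -- easiness}

\subsection*{Latin algebras}
We first extract from $\Delta$ the property needed for evaluating terms. A Latin algebra is \emph{$p$-adapted} if for every prime $q\ne p$ the group $D$ has a normal $q$-complement $D_{q'}$, and
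\begin{equation}\tag{$*$}
\tau_b^{-1}\tau_{b'}\in D_{q'}\quad\text{whenever }b\equiv_{\rho_q}b'.
\end{equation}
Here $\tau_b,\tau_{b'}$ are translations of the same shape, and $\rho_q$ is the orbit congruence of $D_{q'}$. This property passes to quotients. It holds trivially if $D$ is a $p$-group.

\begin{lm}\label{lm:adapted}
Let $\m A$ be a subdirectly irreducible Latin algebra with $\Delta$ metanilpotent. Then the size of the classes of its monolith is a power of a prime $p$, and $\m A$ is $p$-adapted.
\end{lm}
\begin{proof}
Let $R$ be a nontrivial Sylow $p$-subgroup of $F(\Delta)$. It is normal in $\Gamma$, so its first coordinates form a normal $p$-subgroup of $T$. If that subgroup is trivial, the elements of $R$ have the form $(x,z)\mapsto(x,\varphi(x)z)$. Then for each $x$ the values $\varphi(x)$ form a normal $p$-subgroup of $T$, which is nontrivial for some $x$. In both cases we get a nonzero congruence with classes of $p$-power size. So the classes of the monolith have $p$-power size. This determines $p$, and hence $F(\Delta)$ is a $p$-group.

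For $q\ne p$ the group $\Delta$ therefore has a normal $q$-complement $\Delta_{q'}$, which is normal in $\Gamma$. As $D$ embeds into $\Delta$, it has a normal $q$-complement too. To prove ($*$) we may change one entry of $b$ at a time. Write $\tau_x$ for the translation with this entry equal to $x$, and take $g\in D_{q'}$. The map $\hat g(x,z)=(gx,z)$ lies in $\Delta_{q'}$, and $\psi(x,z)=(x,\tau_xz)$ is a move. So
\[
\psi^{-1}\hat g^{-1}\psi\hat g:\ (x,z)\mapsto(x,\tau_x^{-1}\tau_{gx}z)
\]
lies in $\Delta_{q'}$. Each $\tau_x^{-1}\tau_{gx}\in D$ then has order coprime to $q$, and so lies in $D_{q'}$.
\end{proof}

Encode each variable by $r$ input bits, using a fixed surjection $\{0,1\}^r\to A$. A \emph{test} is a $\{0,1\}$-valued function of the input bits given by a polynomial of bounded degree over $\F_q$, for a prime $q\ne p$ dividing $|D|$. An $\F_p$-valued function attached to a polynomial $\po t$ of $\m A$ is \emph{simple} if it is a polynomial over $\F_p$ of bounded degree in the input bits and in polynomially many (in the length of $\po t$) tests. Sums of polynomially many simple functions are simple, and so are arbitrary functions of boundedly many of them.

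\begin{lm}\label{lm:simple}
If $\m A$ is $p$-adapted, then $\ind{\po t=a}$ is simple for all polynomials $\po t$ and all $a\in A$.
\end{lm}
\begin{proof}
We run the following induction on $|A|$ twice. The first run covers, for all primes $p$, the algebras in which $D$ is a $p$-group; then no primes $q$ and no tests occur. The second run covers the general case.

Let $q$ range over the primes other than $p$ that divide $|D|$. The group $D$ acts on $A/\rho_q$ as a $q$-group. So, by the first run, the indicator of each possible $\rho_q$-class of a subterm of $\po t$ is a test. Let $P$ be the intersection of the $D_{q'}$, or $P=D$ if there is no $q$. It is a normal $p$-subgroup of $T$.

Suppose $P=1$. The size of a class of $\bigwedge_q\rho_q$ is coprime to every $q$ and divides $|A|$, which divides $|D|$. Hence $\bigwedge_q\rho_q=0$, and $\ind{\po t=a}$ is a product of boundedly many tests.

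Otherwise choose a minimal normal subgroup $M$ of $T$ inside the center of $P$. It is a vector space over $\F_p$, on which $T/P$ acts by conjugation. Write $\tau m$ for this action, and $m\cdot a$ for the action of $M$ on $A$. Let $\theta>0$ be the orbit congruence of $M$. By induction, the indicators of the $\theta$-classes of all subterms are simple.

For each translation we have $\tau(m\cdot a)=(\tau m)\cdot\tau(a)$. By ($*$), the coset $\tau_bP$ does not change when the entries of $b$ move within their $\theta$-classes. Changing the arguments of a basic operation one by one, we get
\[
f(m_1\cdot a_1,\dots,m_k\cdot a_k)=\Bigl(\sum_{j=1}^k\tau_jm_j\Bigr)\cdot f(a_1,\dots,a_k),
\]
where $\tau_j$ is the translation in position $j$ given by the remaining $a_i$.

Fix representatives of the $\theta$-classes, and write each element of $A$ in a fixed way as $m\cdot a$ with $a$ a representative. Applying the displayed formula at every node $\nu$ of $\po t$, we find that the value of $\po t$ is $m\cdot a$, where $a$ represents its $\theta$-class and
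\[
m=\sum_\nu\alpha_\nu\varphi_\nu .
\]
Here $\varphi_\nu\in M$ is a function of the $\theta$-classes of the children of $\nu$ or, for a leaf, of at most $r$ input bits. The coefficient $\alpha_\nu$ is the product of the translations along the path from the root to $\nu$.

Fix a reference translation of each shape. The $i$-th factor of $\alpha_\nu$ is then $c_i\delta_i$, with $c_i$ independent of the input and $\delta_i\in D$. Moving the $c_i$ to the left gives $\alpha_\nu=c\,\delta'_1\cdots\delta'_l$, where $\delta_i'$ is the conjugate of $\delta_i$ by an element independent of the input. By ($*$), the coset $\delta_i'D_{q'}$ depends only on the $\rho_q$-classes of boundedly many subterms. Lemma~\ref{lm:product}, applied to $D/D_{q'}$, shows that the indicator of each possible value of $\delta'_1\cdots\delta'_lD_{q'}$ is a test. These boundedly many tests determine $\alpha_\nu P$. So the coordinates of each $\alpha_\nu\varphi_\nu$, and hence of $m$, are simple. The value of $\po t$ is determined by $m$ and its $\theta$-class, which completes the induction.
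\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:latin-easy}]
An equation holds in $\m A$ iff it holds in all subdirectly irreducible quotients. So by Lemma~\ref{lm:adapted} we may assume that $\m A$ is $p$-adapted. For polynomials $\po t,\po t'$ of total length $\ell$, Lemma~\ref{lm:simple} shows that $\ind{\po t\ne\po t'}$ is simple.

Let $m$ be the product of the primes $q\ne p$ dividing $|D|$, or any prime other than $p$ if there are none. A monomial of a simple function is a conjunction of boundedly many bits and tests. It can be written as a system $R_q=1$, $q\mid m$, with $R_q$ of bounded degree over $\F_q$. This system is equivalent to the single congruence $\sum_q\frac mq(R_q-1)\equiv0\pmod m$. Hence $\ind{\po t\ne\po t'}$ is computed by an $\AND_d\circ\MOD_m\circ\MOD_p$-circuit of size $\ell^{O(1)}$, with $d$ bounded.

We finish with the density argument of \cite{IKKWb}. Suppose that this circuit accepts a nonempty set $S\subseteq\{0,1\}^N$. While more than one accepted input is left, choose a bit that is not constant on these inputs and fix it to its less frequent value. After at most $\log|S|$ steps the circuit computes a conjunction of $n\geq N-\log|S|$ literals. Negating inputs multiplies the number of $\AND_d$-gates by at most $2^d$, so CDH gives $n=O(\log\ell)$. Thus $|S|/2^N\geq\ell^{-O(1)}$, and polynomially many random evaluations distinguish $\po t$ from $\po t'$ with probability at least $1/2$.
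\end{proof}

The group $\Delta$ cannot be replaced by the multiplication group $T$, even for loops. On $\Z_5\times\Z_3$ put $(u,a)(v,b)=(u+\epsilon(a)v,\,a+b)$, where $\epsilon(0)=\epsilon(1)=1$ and $\epsilon(2)=-1$. The group $T=D$ of this loop consists of maps $(v,b)\mapsto(\pm v+\varphi(b),b+a)$, so it is metabelian. A congruence with classes of size $3$ would make the loop isomorphic to $\Z_5\times\Z_3$, but the loop is not commutative. So it is subdirectly irreducible, with monolith classes of size $5$. The maps with sign $+$ form a transitive normal $2$-complement of $D$, while left translations have both signs. Hence ($*$) fails for $q=2$. By Lemma~\ref{lm:adapted} the group $\Delta$ is not metanilpotent, and the loop lies on the hard side of Theorem~\ref{thm:latin}.

\subsection*{Class two}
Without CDH we cannot exclude that solutions are very rare, so we will count instead of sampling. Fix $m$ coprime to $p$ and a finite field $\F$ of characteristic $p$ with a primitive $m$-th root of unity $\omega$. A \emph{Gauss expression} is a function $g:\Z_m^N\to\F$ presented as
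\[
g(a)=\sum_{i=1}^sc_i\sum_{z\in\Z_m^k}\omega^{Q_i(a,z)},
\]
where $c_i\in\F$ and the $Q_i$ are polynomials over $\Z_m$ of degree at most $2$. By \cite[Theorem 1.1]{CCLL}, the sum $\sum_ze^{2\pi iQ(z)/m}$ can be computed exactly in polynomial time for every quadratic $Q$. Mapping $e^{2\pi i/m}$ to $\omega$, we can evaluate a Gauss expression at any point in polynomial time.

\begin{lm}\label{lm:zero-test}
Deciding whether a Gauss expression defines a nonzero function is in $\RP$.
\end{lm}
\begin{proof}
Gauss expressions are closed under two operations. Multiplying by the indicator of an affine equation $\lambda(a)=0$ costs one more summation variable, since $\ind{\lambda(a)=0}=m^{-1}\sum_{z\in\Z_m}\omega^{z\lambda(a)}$. The convolution $(g*g')(a)=\sum_bg(b)g'(a-b)$ is a Gauss expression of polynomial size. The Fourier transform over $\F$ is invertible and turns convolutions into products, so convolution powers of a nonzero function are nonzero.

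Write $m=q_1\cdots q_t$ as a product of primes, not necessarily distinct. Put $m_j=q_1\cdots q_j$ and $K_j=m_j\Z_m^N$, so that $K_0=\Z_m^N$ and $K_t=0$. Starting with $g_0=g$, we construct expressions $g_j$ supported in $K_j$.

Let $q=q_j$, and identify $K_{j-1}/K_j$ with $\F_q^N$ by sending $a=m_{j-1}b$ to $b\bmod q$. An equation $\langle r,b\rangle=c$ over $\F_q$ corresponds to the affine equation $\frac m{m_j}\langle r,a\rangle=\frac mqc$ over $\Z_m$. Choose $n\in\{1,\dots,N+1\}$ uniformly, and multiply $g_{j-1}$ by the indicators of $n$ independent uniformly random equations of this kind. Let $g_j$ be the $q$-fold convolution power of the result. A coset $a_0+K_j$ with $a_0\in K_{j-1}$ satisfies $qa_0+K_j=K_j$. So if the equations leave only one such coset meeting the support of $g_{j-1}$, then $g_j$ is nonzero and supported in $K_j$. Call the step \emph{successful} in this case.

Suppose that $g_{j-1}$ is nonzero and supported in $K_{j-1}$, and let $S\subseteq\F_q^N$ be the image of its support. With probability at least $1/(N+1)$ the number $\mu=|S|q^{-n}$ lies in $(\frac1{2q},\frac12]$. The points of $S$ survive pairwise independently, so exactly one survives with probability at least $\mu-\mu^2>\frac1{4q}$.

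Finally we evaluate $g_t(0)$. As $t$ is bounded, all expressions have polynomial size. If $g=0$, the result is always $0$. If $g\ne0$, then with probability $\Omega((N+1)^{-t})$ all steps are successful. Then $g_t$ is nonzero and supported in $\{0\}$, so $g_t(0)\ne0$. Polynomially many repetitions complete the algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
The Sylow $p$-subgroup $P$ of $\m G$ is normal. By the Schur--Zassenhaus theorem $G=P\rtimes H$, where $H$ has class at most $2$ and order $m$ coprime to $p$. Let the equation be $w=1$, for a positive word $w$ of length $\ell$. Write the value of its $j$-th letter as $u_jh_j$ with $u_j\in P$ and $h_j\in H$, and put $\pi_j=h_1\cdots h_j$. Then
\[
w=\Bigl(\prod_{j=1}^\ell\pi_{j-1}u_j\pi_{j-1}^{-1}\Bigr)\pi_\ell .
\]
By Lemma~\ref{lm:product} we have $\ind{w=1}=\ind{\pi_\ell=1}\cdot\Psi$, where $\Psi$ is a polynomial over $\F_p$, of bounded degree $e$, in the indicators $\ind{\pi_{j-1}u_j\pi_{j-1}^{-1}=v}$.

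\clm{7.1}{If the equation is solvable, it has a solution in which at most $e$ variables have a nontrivial $P$-part.}

Take a solution for which the set $I$ of such variables is smallest. For $b\in\{0,1\}^I$, replace the $P$-part of $x_i$ by $1$ whenever $b_i=0$. Each indicator depends on at most one $b_i$, so $\Psi$ has degree at most $e$ in $b$. By minimality $\Psi=\prod_{i\in I}b_i$, and therefore $|I|\leq e$.

We try all of the $O(\ell^e)$ choices of $P$-parts allowed by (7.1). For each choice, $\ind{w=1}$ is a sum of polynomially many $\F_p$-valued functions, each depending on at most $e+1$ of the prefixes $\pi_j$.

List $H=\{g_1,\dots,g_m\}$, and write the $H$-part of $x_i$ as $g_1^{a_{i1}}\cdots g_m^{a_{im}}$ with $a_{is}\in\Z_m$. Commutators in $H$ are central, so $g_s^ag_t^b=g_t^bg_s^a[g_s,g_t]^{ab}$. Sorting the powers of the $g_s$ in a prefix gives
\[
\pi_j=\prod_sg_s^{L_{js}(a)}\prod_{s>t}[g_s,g_t]^{Q_{jst}(a)},
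\]
where the $L_{js}$ are affine and the $Q_{jst}$ have degree at most $2$ over $\Z_m$. They are computable in polynomial time. So each summand of $\ind{w=1}$ is a function of boundedly many polynomials of degree at most $2$. By Fourier inversion it is an $\F$-linear combination of boundedly many functions $\omega^{Q(a)}$ with $Q$ of degree at most $2$. Thus $\ind{w=1}$ is a Gauss expression in $a$, and Lemma~\ref{lm:zero-test} decides whether it is nonzero.
\end{proof}

\section{Final Remarks}

We have not removed CDH in general, and our algorithms remain randomized. The method behind Theorem~\ref{thm:sat} stops at class two because exponential sums of cubic polynomials are $\#\mathsf P$-hard to evaluate \cite{CCLL}.

\begin{prob}
Is $\poleqv(\m G)\in\coRP$, without any assumption, when $\m G/F(\m G)$ is nilpotent of class $3$?
\end{prob}

The algebras that Theorem~\ref{thm:circ} adds to the congruence modular ones all lie on the hard side. New tractable cases, such as semilattices, appear once type $\mathbf 5$ is allowed. Fact~\ref{fact:transfer} holds for every finite algebra, so it gives a necessary condition for tractability in that setting as well.

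\begin{prob}
Suppose that $\m A$ generates a variety omitting type $\mathbf 1$, and that $\teqv(S)$ is tractable for all semigroups $S$ from Fact~\ref{fact:transfer}. Must $\tceqv(\m A)$ be tractable?
\end{prob}

\end{document}
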